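\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{framed}
\usepackage{hyperref}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\dom{{\sc Dom-Enum}\xspace}
\def\transhyp{{\sc Trans-Enum}\xspace}
\def\sel{{\sc Selection}\xspace}
\newcommand{\size}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Degeneracy and FPT Delay]{Degeneracy and FPT Delay for Listing Minimal
Transversals and Minimal Dominating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{transversal} of a hypergraph is a set of vertices that meets all its
hyper-edges. A hypergraph has \emph{weak degeneracy} at most $d$ if its $n$
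vertices can be ordered so that none is the last vertex of more than $d$
hyper-edges. Its minimal transversals can then be listed with delay $n^{O(d)}$
[Eiter et al. - STOC 2002], and it has remained open whether an \emph{FPT
delay} $f(d)\cdot n^{O(1)}$ is possible. We prove that under the Strong
Exponential Time Hypothesis it is not: for every fixed $d$, even a delay
$n^{d-\varepsilon}$ is impossible. We then give positive answers to two
restricted forms of the question. The minimal dominating sets of a
$d$-degenerate graph can be listed with delay $(d+1)^{O(d^3)}n^{O(1)}$. The
minimal transversals of a hypergraph of strong degeneracy $d$ and maximum
degree $\Delta\ge 2$ can be listed with delay $\Delta^{O(d^2)}n^{O(1)}$ and
polynomial space, which answers a question of [Conte et al. - IWOCA 2019]. The
three results rest on the version of Berge's algorithm with skipped levels that
Kant\'e et al. designed for minimal edge dominating sets.
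\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \transhyp problem asks for the list of the inclusion-wise minimal
transversals of a hypergraph, a \emph{transversal} being a set of vertices that
meets every hyper-edge. It appears in logic, databases and data mining (see for
instance \cite{EGM03}). When the hyper-edges are the closed neighborhoods of a
graph, the transversals are the \emph{dominating sets}, and this special case,
called \dom, is as hard as the general one \cite{KLMN14}. Both can be solved in
time quasi-polynomial in the size of the input and the output \cite{FK96}.
Kobayashi, Kurita and Wasa \cite{KKW26} recently proved that an
output-polynomial algorithm would refute the Exponential Time Hypothesis, and
Mary \cite{Mary26} deduced from their construction that under the Strong
Exponential Time Hypothesis (SETH) polynomial delay is impossible already for
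hyper-edges of size at most four.

Hypergraphs of bounded degeneracy form one of the main classes where polynomial
delay is possible. Eiter, Gottlob and Makino \cite{EGM03} obtained a delay
$n^{O(d)}$ for $n$ vertices and weak degeneracy $d$. This covers the hypergraphs
of bounded degree, and \dom in graphs of bounded degeneracy. Bartier, Defrain
and Mc Inerney \cite{BDM24} asked whether the delay can be improved to
$f(d)\cdot n^{O(1)}$. Earlier, Conte, Kant\'e, Marino and Uno \cite{CKMU19} had
asked for a delay $2^d\Delta^{f(d)}n^{O(1)}$, where $\Delta$ is the maximum
degree and $d$ is the strong degeneracy.\footnote{Both notions of degeneracy
are defined in Section \ref{sec:prelim}. We follow the formulation of the two
questions given in \cite{BDM24}.} The closest result is a delay $k^dn^{O(1)}$
for hyper-edges of size at most $k$, and hence $(\Delta+1)^{d+1}n^{O(1)}$ for
\dom \cite{BDM24}. An FPT delay is also known for the parameter treewidth
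\cite{KM25}. To our knowledge none was known for \transhyp parameterized by the
maximum degree, or for \dom parameterized by the degeneracy. On the negative
side, it is shown in \cite{BDM24} that the technique of \cite{EGM03} does not
directly give an FPT delay unless FPT${}={}$W[1]. This says nothing about other
algorithms.

In this paper we answer the question of Bartier et al. negatively, assuming
SETH. We show that the exponent $d$ in the delay cannot be lowered, and that an
algorithm which is FPT in the input size needs a total time essentially
quadratic in the number of solutions. In contrast, we give an algorithm with
FPT delay for \dom parameterized by the degeneracy alone. We also answer the
question of Conte et al. positively, with polynomial space.

Our strategy comes from the algorithm of Kant\'e, Limouzy, Mary, Nourine and
Uno \cite{KLMNU14} for minimal edge dominating sets. Berge's algorithm
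\cite{Berge89} inserts the hyper-edges one by one, and many of its partial
solutions may lead nowhere. The idea of \cite{KLMNU14} is to insert them in
groups, chosen so that every partial solution survives from one group to the
next. All the difficulty then lies in computing the \emph{skip-children} of a
partial solution. We use this idea in two directions. For the algorithms, we
describe the skip-children exactly by a constraint problem with few variables.
For the lower bound, we observe that \emph{any} run of Berge's algorithm with
groups of size $d$ is simulated by a hypergraph of weak degeneracy $d$, and we
build a run in which all levels are small and the last one is hard to compute.
Half of this construction is the polynomial labelling of \cite{KKW26}, in the
dual form used in \cite{Mary26}. We add a second encoding of variables, which
needs only $d$ more hyper-edges, and an order of insertion that keeps the
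intermediate levels small.

Section \ref{sec:prelim} contains the definitions, and Section
\ref{sec:berge} relates degeneracy to Berge's algorithm. The two algorithms are
developed in Section \ref{sec:children} and the hard instances in Section
\ref{sec:hard}. The main theorems are stated and proved in Section
\ref{sec:summary}, and Section \ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

A \emph{hypergraph} $\cH=(V,\cF)$ consists of a set $V$ of $n$ vertices and a
family $\cF$ of $m$ non-empty subsets of $V$, its \emph{hyper-edges}. Its size
$\size{\cH}$ is $n+\sum_{F\in\cF}|F|$. The \emph{degree} of a vertex is the
number of hyper-edges containing it. We write $tr(\cH)$ or $tr(\cF)$ for the
set of minimal transversals, so that $tr(\emptyset)=\{\emptyset\}$. A
hyper-edge $F$ is \emph{private} for $t$ with respect to $T$ if
$F\cap T=\{t\}$. A transversal is minimal exactly when each of its vertices has
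a private hyper-edge. In particular a minimal transversal has at most $m$
vertices. A set is \emph{independent} if it contains no hyper-edge. The maximal
independent sets are the complements of the minimal transversals.

The \emph{weak degeneracy} of $\cH$ is the least $d$ for which there is an
ordering $v_1,\ldots,v_n$ of $V$ such that each $v_j$ is the last vertex of at
most $d$ hyper-edges. The \emph{strong degeneracy} is the least $d$ for which
there is an ordering such that, for each $j$, at most $d$ distinct sets
$F\cap\{v_1,\ldots,v_j\}$ with $F\in\cF$ contain $v_j$. The weak degeneracy is
at most the strong one, which is at most the maximum degree. In both cases an
optimal ordering can be found greedily in polynomial time (see \cite{BDM24}).

Graphs are finite and simple. We denote by $N(x)$ the set of neighbors of $x$,
and we say that $x$ \emph{dominates} the vertices of $N[x]:=N(x)\cup\{x\}$. The
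minimal dominating sets of $G$ are the minimal transversals of the family
$(N[u])_{u\in V(G)}$, in which we keep one member for each $u$ even if two
members are equal. A graph is \emph{$d$-degenerate} if each of its non-empty
subgraphs has a vertex of degree at most $d$. Any $s$ vertices then induce at
most $ds$ edges.

The \emph{delay} of a listing algorithm is the longest time spent before the
first output, between two outputs, or after the last one. Solutions are never
repeated. We work on a RAM with words of logarithmic length, where a memory
access through a longer address takes time polynomial in the length of the
address. SETH \cite{IP01} states that there is no $\delta>0$ such that, for
every fixed clause width, the satisfiability of CNF formulas with $\nu$
variables can be decided in time $O(2^{(1-\delta)\nu})$. We study the
following.

\medskip
\noindent{\bf Question 1} \cite{BDM24}: Can \transhyp be solved with delay
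$f(d)\cdot n^{O(1)}$, where $d$ is the weak degeneracy?

\smallskip
\noindent{\bf Question 2}: Is this possible at least for \dom in
$d$-degenerate graphs?

\smallskip
\noindent{\bf Question 3} \cite{CKMU19}: Can \transhyp be solved with delay
$2^d\Delta^{f(d)}n^{O(1)}$, where $d$ is the strong degeneracy and $\Delta$ the
maximum degree?

\section{Berge's Algorithm and Layers}\label{sec:berge}

Number the hyper-edges $F_1,\ldots,F_m$ and let $\cF_j:=\{F_1,\ldots,F_j\}$.
Let $T\in tr(\cF_j)$ with $j\ge 1$. At most one vertex of $T$ has $F_j$ as its
only private hyper-edge in $\cF_j$. Removing this vertex, if it exists, gives a
member of $tr(\cF_{j-1})$, called the \emph{parent} of $T$. This defines
\emph{Berge's tree}, whose level $j$ is $tr(\cF_j)$ \cite{KS05,MU14}. The
children of $T\in tr(\cF_{j-1})$ are as follows.
\begin{itemize}
\item If $T$ meets $F_j$, its only child is $T$.
\item Otherwise they are the sets $T\cup\{x\}$ with $x\in F_j$ such that every
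vertex of $T$ has a private hyper-edge in $\cF_{j-1}$ with respect to
$T\cup\{x\}$.
\end{itemize}

A \emph{layering} is a partition of $\cF$ into a sequence of non-empty
\emph{layers} $B_1,\ldots,B_p$. Its \emph{width} is $\max_i|B_i|$. We let
$\cE_i:=B_1\cup\cdots\cup B_i$, and we number the hyper-edges layer after
layer. As in \cite{KLMNU14}, the \emph{skip-children} of $T\in tr(\cE_{i-1})$
are its descendants on the level $tr(\cE_i)$ of Berge's tree. A \emph{pivot} of
$B_i$ is a vertex that lies in all hyper-edges of $B_i$ and in none of
$\cE_{i-1}$. The layering is \emph{pivoted} if each layer has a pivot. Pivots
play the role that the edges of a maximal matching play in \cite{KLMNU14}.

\begin{lemma}\label{lem:layering}
A hypergraph has weak degeneracy at most $k$ if and only if it has a pivoted
layering of width at most $k$. The closed neighborhoods of a $d$-degenerate
graph have a pivoted layering of width at most $d+1$. These layerings can be
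computed in polynomial time.
\end{lemma}

\begin{proof}
Given an ordering of the vertices, group the hyper-edges by their last vertex,
which is then a pivot. Conversely, given pivots $u_1,\ldots,u_p$, put them in
this order after all other vertices. The last vertex of each hyper-edge of
$B_i$ is then $u_i$.

For a graph $G$ we build the layers from the last to the first, starting with
$U:=V(G)$. Take a vertex $u$ of degree at most $d$ in $G[U]$, create the layer
formed by the $N[v]$ with $v\in N[u]\cap U$, and remove $N[u]$ from $U$. The
vertex $u$ dominates no remaining vertex of $U$, so it is a pivot.
\end{proof}

\begin{lemma}\label{lem:alive}
In a pivoted layering, every $T\in tr(\cE_{i-1})$ has a skip-child.
Consequently $|tr(\cE_i)|\le|tr(\cH)|$ for all $i$.
\end{lemma}

\begin{proof}
If $T$ meets all hyper-edges of $B_i$, it is its own skip-child. Otherwise add
the pivot at the first hyper-edge of $B_i$ that $T$ misses. This destroys no
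private hyper-edge in $\cE_{i-1}$, and the new set meets all of $B_i$.
\end{proof}

Thus the skip-children define a tree of depth $p\le m$ whose leaves are the
members of $tr(\cH)$. A depth-first search of this tree keeps one suspended
enumeration of skip-children for each depth, and starts or resumes at most $2p$
of them between two leaves. We obtain the following.

\begin{proposition}\label{prop:strategy}
If the skip-children in a pivoted layering can be listed with delay $\zeta$,
then $tr(\cH)$ can be listed with delay $\zeta\cdot m^{O(1)}$. Polynomial space
is preserved.
\end{proposition}

For the lower bound we go in the opposite direction. Any layering can be given
pivots, provided that we accept its partial solutions as solutions.

\begin{lemma}\label{lem:chain}
Let $B_1,\ldots,B_p$ be a layering of width at most $k$ of a hypergraph
$\cH_0$. Let $\cH$ be obtained by creating vertices $y_1,\ldots,y_p$ and
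replacing each $F\in B_i$ by $F\cup\{y_1,\ldots,y_i\}$. Then $\cH$ has weak
degeneracy at most $k$, its minimal transversals containing no $y_i$ are those
of $\cH_0$, and $|tr(\cH)|\le\sum_{i=0}^p|tr(\cE_i)|$, where the $\cE_i$ refer
to $\cH_0$.
\end{lemma}

\begin{proof}
The vertex $y_i$ is a pivot of the new $i$-th layer, so Lemma
\ref{lem:layering} gives the first claim. The second is immediate. Let
$T\in tr(\cH)$ contain a new vertex, and let $y_i$ be the one of least index.
It lies precisely in the hyper-edges of the layers $i,\ldots,p$. So all other
vertices of $T$ have their private hyper-edges in the first $i-1$ layers. Hence
none of them is new, and $T\setminus\{y_i\}\in tr(\cE_{i-1})$.
\end{proof}

\section{Computing Skip-Children by Selections}\label{sec:children}

Fix a pivoted layering of width at most $k$, and let $T\in tr(\cE_{i-1})$. For
$t\in T$ let $P_t$ be the set of private hyper-edges of $t$ in $\cE_{i-1}$ with
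respect to $T$. The sets $P_t$ are non-empty and pairwise disjoint. The
\emph{type} of a vertex is the set of hyper-edges of $B_i$ that contain it. We
will see that once the types of the added vertices are fixed, finding a
skip-child is an instance of the next problem.

\begin{framed}
\noindent\sel.\\
{\bf Input.} Lists of vertices $L_1,\ldots,L_r$, and \emph{constraints}
$(\ell,P)$, where $0\le\ell\le r$ and $P$ is a set of hyper-edges.\\
{\bf Output.} Is there a \emph{selection}, that is, a tuple
$(x_1,\ldots,x_r)\in L_1\times\cdots\times L_r$ such that, for each constraint
$(\ell,P)$, some hyper-edge of $P$ contains none of $x_1,\ldots,x_\ell$?
\end{framed}

\begin{definition}[Pattern]
Let $B$ be the set of hyper-edges of $B_i$ disjoint from $T$. A sequence
$(\tau_1,\ldots,\tau_r)$ of subsets of $B_i$, possibly empty, is a
\emph{pattern} if
\begin{enumerate}
\item for each $j$, the set $B\setminus(\tau_1\cup\cdots\cup\tau_{j-1})$ is
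non-empty and its first member, denoted by $e_j$, belongs to $\tau_j$;
\item $B\subseteq\tau_1\cup\cdots\cup\tau_r$;
\item for all $h<j$, some member of $B$ that precedes $e_j$ belongs to $\tau_h$
and to no other set among $\tau_1,\ldots,\tau_j$.
\end{enumerate}
\end{definition}

By (1) we have $r\le k$, so there are $2^{O(k^2)}$ patterns. The \emph{instance
of a pattern} is defined as follows. The list $L_j$ consists of all vertices of
type $\tau_j$. By (1), the lists are disjoint from each other and from $T$. Say
that $t\in T$ is \emph{safe at step $j$} if some
$F\in B_i\setminus(\tau_1\cup\cdots\cup\tau_j)$ precedes $e_j$ and satisfies
$F\cap T=\{t\}$. Let $\ell(t)$ be the last step at which $t$ is not safe, or
$0$ if there is none. The constraints are the pairs $(\ell(t),P_t)$ for
$t\in T$.

\begin{lemma}\label{lem:pattern}
The skip-children of $T$ are the sets $T\cup\{x_1,\ldots,x_r\}$ where
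$(x_1,\ldots,x_r)$ is a selection for the instance of a pattern. Each is
obtained exactly once.
\end{lemma}

\begin{proof}
A skip-child is reached from $T$ by a unique path of Berge's tree, and this
path is determined by the sequence of vertices added along it. Consider any
sequence $x_1,\ldots,x_r$, with types $\tau_1,\ldots,\tau_r$, and let
$T_j:=T\cup\{x_1,\ldots,x_j\}$. By the description of the children, the
sequence comes from such a path if and only if (1) and (2) hold and, for each
$j$, every vertex of $T_{j-1}$ has a private hyper-edge with respect to $T_j$
that precedes $e_j$.

A private hyper-edge of $x_h$ is disjoint from $T$, and so lies in $B$. For the
vertices $x_h$ the requirement is therefore (3). For $t\in T$ it says that $t$
is safe at step $j$, or that some hyper-edge of $P_t$ contains none of
$x_1,\ldots,x_j$. The latter condition gets stronger as $j$ grows, so it is
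enough to impose it for $j=\ell(t)$.
\end{proof}

Trying all tuples already gives two bounds, which we will prove optimal. The
first is a form of the result of \cite{EGM03}, and the second uses a counting
argument from \cite{BDHPR20}.

\begin{proposition}\label{prop:brute}
Let $\cH$ have weak degeneracy $d\ge1$ and $\sigma$ minimal transversals. After
a polynomial pre-processing they can be listed with delay
$2^{O(d^2)}n^dm^{O(1)}$, and the total time is
$2^{O(d^2)}\size{\cH}^{O(1)}\sigma^2$.
\end{proposition}

\begin{proof}
A pattern has at most $n^d$ tuples, and each is tested in time $m^{O(1)}$ using
the incidence matrix. Proposition \ref{prop:strategy} gives the delay. By
(1)--(3), the vertices of any tuple form a minimal transversal $X$ of $B$.
Hence $T\cup X$ contains some $D\in tr(\cE_i)$, and $D\setminus T=X$. By Lemma
\ref{lem:alive}, a pattern thus has at most $\sigma$ tuples, and there are at
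most $\sigma$ sets $T$ for each layer.
\end{proof}

To do better, it is enough to decide \sel. Call an instance \emph{relevant} if
it is obtained from the instance of a pattern, for some $i$ and $T$, by
shrinking some of the lists (possibly none) to one of their vertices.

\begin{proposition}\label{prop:decide}
If relevant instances can be decided in time $\zeta$, then $tr(\cH)$ can be
listed with delay $2^{O(k^2)}\zeta\size{\cH}^{O(1)}$. Polynomial space is
preserved.
\end{proposition}

\begin{proof}
Go through the patterns. For each of them choose $x_1,x_2,\ldots$ by
backtracking, and enter a branch only if the corresponding relevant instance
has a selection. The next selection, or the end of the search, is reached after
at most $2^{O(k^2)}+2kn$ tests. Apply Lemma \ref{lem:pattern} and Proposition
\ref{prop:strategy}.
\end{proof}

Both algorithms shrink their instances with the next lemma. It is an ordered
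variant of the arguments behind domination cores \cite{PRS12} and semi-ladders
\cite{FPST19}.

\begin{definition}[Ladder]
Let $L$ be a finite linearly ordered set and $\cS$ a family of sets. A
\emph{ladder of length $h$} consists of elements $x_1<\cdots<x_{h+1}$ of $L$
and members $S_1,\ldots,S_h$ of $\cS$ such that each $S_j$ contains
$x_{j+1},\ldots,x_{h+1}$ but not $x_j$.
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $b,h\ge1$, and suppose that there is no ladder of length $h$. One can
compute in polynomial time a set $L'\subseteq L$ with $|L'|<(b+1)^h$ such that
any $b$ or fewer members of $\cS$ that cover $L'$ also cover $L$.
\end{lemma}

\begin{proof}
Suppose that $|L|\ge(b+1)^h$. It is enough to find $x\in L$ such that any $b$
or fewer members covering $L\setminus\{x\}$ also cover $x$, since we can then
delete $x$ and repeat.

Let $R_1:=L$. Suppose that $j\le h$ and $|R_j|\ge(b+1)^{h-j+1}$, and let $x_j$
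be the least element of $R_j$. Then $|R_j\setminus\{x_j\}|\ge b(b+1)^{h-j}$. If
every member of $\cS$ avoiding $x_j$ contains fewer than $(b+1)^{h-j}$ elements
of $R_j$, then $b$ such members cannot cover $R_j\setminus\{x_j\}$, and we take
$x:=x_j$. Otherwise let $S_j$ avoid $x_j$ and contain at least $(b+1)^{h-j}$
elements of $R_j$, and continue with $R_{j+1}:=R_j\cap S_j$. If we reached
$R_{h+1}$, which is non-empty, any of its elements would complete a ladder of
length $h$.
\end{proof}

\subsection{Dealing with Small Degrees}\label{ssec:degree}

Let $\cH$ have strong degeneracy $d\ge1$ and maximum degree $\Delta$. We may
take $k=d$. Order $V$ as in the definition of the strong degeneracy. The
hyper-edges form no ladder of length $d+1$ in this order. Indeed, in such a
ladder all of $S_1,\ldots,S_{d+1}$ contain $x_{d+2}$, and for $j<j'$ the
earlier vertex $x_{j'}$ belongs to $S_j\setminus S_{j'}$. These hyper-edges
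would have $d+1$ distinct intersections with the set of vertices up to
$x_{d+2}$.

\begin{proposition}\label{prop:degree}
Relevant instances can be decided in time
$(d\Delta+1)^{d(d+1)}\size{\cH}^{O(1)}$ and polynomial space.
\end{proposition}

\begin{proof}
First delete from each $L_j$ every vertex that lies in all hyper-edges of some
$P_t$ with $\ell(t)\ge j$. No selection uses such a vertex. Then apply Lemma
\ref{lem:ladder} to each list, with $\cS=\cF$, $b=d\Delta$ and $h=d+1$. This
gives lists $L'_j$ of size less than $(d\Delta+1)^{d+1}$, and we try all tuples
of $L'_1\times\cdots\times L'_r$.

For correctness it suffices to show that, in any selection $(x_1,\ldots,x_r)$,
any one vertex $x_j$ can be replaced by a vertex of $L'_j$. Let $T'$ be the set
of all $t\in T$ such that $\ell(t)\ge j$ and some $x_{j'}$ with $j'\ne j$ lies
in a hyper-edge of $P_t$. Since the sets $P_t$ are disjoint,
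$|T'|\le(r-1)\Delta\le b$. For each $t\in T'$ choose $F_t\in P_t$ containing
none of $x_1,\ldots,x_{\ell(t)}$. These hyper-edges avoid $x_j$, so they do not
cover $L_j$. Hence they all avoid some $x'\in L'_j$.

Replace $x_j$ by $x'$. The constraints with $\ell(t)<j$ are not affected, and
for $t\in T'$ the hyper-edge $F_t$ is still a witness. For every other $t$, no
$x_{j'}$ with $j'\ne j$ lies in a hyper-edge of $P_t$, and one of these
hyper-edges avoids $x'$ because $x'$ survived the first step.
\end{proof}

\subsection{Dealing with Degenerate Graphs}\label{ssec:graphs}

Let $G=(V,E)$ be a $d$-degenerate graph with at least one edge, and let
$k:=d+1$. We identify the hyper-edge $N[u]$ with the vertex $u$. Then
$P_t\subseteq N[t]$, and the constraint of $t$ says that
$x_1,\ldots,x_{\ell(t)}$ do not dominate all of $P_t$. The sets $\{t\}\cup P_t$
are pairwise disjoint, because each vertex of $T$ dominates itself.

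Here we do not solve each instance from scratch. We cut it into instances that
are so small that all of them can be tabulated in advance, in the spirit of the
Four Russians method \cite{ADKF70}. The table may have exponential size, but a
maximal matching provides enough easy solutions to output while it is being
filled. Recall that a matching is \emph{induced} if no edge of $G$ joins two of
its edges.

\begin{lemma}\label{lem:core}
One can compute in polynomial time an induced matching with $\mu\ge1$ edges and
a set $C\subseteq V$ with $|C|\le 8dk\mu$, such that every vertex outside $C$
has at most $d$ neighbors, all of them in $C$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal matching. All neighbors of an unmatched vertex are
matched. Let $C$ consist of the matched vertices and of the $z$ unmatched
vertices of degree more than $d$. Counting the edges of $G[C]$ gives
$(d+1)z\le d(2|M|+z)$. So $z\le 2d|M|$ and $|C|\le 2k|M|$.

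The ends of any $j\ge1$ edges of $M$ induce fewer than $2dj$ edges outside $M$.
So one of these $j$ edges is joined to at most $4d-1$ of the others. Picking it,
discarding these others and repeating, we obtain an induced matching with
$\mu\ge|M|/(4d)$ edges.
\end{proof}

We fix this matching and this set $C$, and we let
\[
g:=(d+2)^{2d+3},\qquad a:=3k^2g,\qquad \lambda:=\lceil\log_2(n+1)\rceil,\qquad
\theta:=\left\lfloor\frac{\mu}{2a\lambda}\right\rfloor .
\]

\begin{lemma}\label{lem:reduce}
A relevant instance can be turned in polynomial time into an equivalent one by
deleting vertices of $C$ from the lists, keeping at most $|C|$ constraints, and
replacing each kept $P_t$ by a non-empty subset $K_t$ of size at most $g$.
\end{lemma}

\begin{proof}
If $t\notin C$ and $P_t=\{t\}$, delete $N(t)$ from $L_1,\ldots,L_{\ell(t)}$ and
drop the constraint of $t$. This is correct since $t$ belongs to no list, and
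we have $N(t)\subseteq C$. For every other $t$ the set $\{t\}\cup P_t$ meets
$C$, so at most $|C|$ constraints remain.

In any order of $V$, the closed neighborhoods form no ladder of length $2d+3$.
Otherwise $S_1,\ldots,S_{d+2}$ would be the closed neighborhoods of $d+2$
distinct vertices, each dominating the $d+2$ vertices
$x_{d+3},\ldots,x_{2d+4}$. The union of these two sets of vertices would induce
a subgraph of minimum degree at least $d+1$. Lemma \ref{lem:ladder} with
$L=P_t$ and $b=k$ thus gives a set $K_t$ of size at most $g$ such that any $k$
or fewer vertices dominating $K_t$ dominate $P_t$. It is non-empty because
$P_t$ is.
\end{proof}

For a layer $B_i$, a set $\tau\subseteq B_i$ and a set $Y\subseteq C$, let
\[
\Lambda(i,\tau,Y):=\{x\in V\setminus C\mid N[x]\cap B_i=\tau
\textrm{ and }N(x)\subseteq Y\}.
\]
This set does not depend on $T$. When $\theta\ge1$, we call an instance of \sel
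\emph{small} if
\begin{itemize}
\item it has at most $k$ lists, and for some $i$ each of them either has at
most $2\theta$ vertices or is of the form $\Lambda(i,\tau,Y)$ with
$|Y|\le 2d\theta$;
\item it has at most $2dk\theta$ constraints, each on at most $g$ vertices.
\end{itemize}

\begin{lemma}\label{lem:table}
If $\theta\ge1$, a table of the answers to all small instances can be built in
time $2^{\mu}n^{O(1)}$ and space $2^{\mu/2}n^{O(1)}$.
\end{lemma}

\begin{proof}
We describe a small instance by $i$ and the numbers of lists and constraints;
for each list, by a flag, the set $\tau$, and either $Y$ or the list itself;
and for each constraint, by its integer and its set. Each set is preceded by
its size. This takes at most
\[
3+k(k+3+2d\theta)+2dk\theta(g+2)\le k^2\theta(2g+10)\le a\theta
\]
integers between $0$ and $n$, and hence at most $a\theta\lambda\le\mu/2$ bits.
The table is indexed by the words of $a\theta\lambda$ bits. For each word that
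describes an instance we try all tuples. There are at most
$n^k\le2^{k\lambda}\le2^{\mu/2}$ of them.
\end{proof}

\begin{proposition}\label{prop:graph}
Relevant instances can be decided in time $(d+1)^{O(d^3)}n^{O(1)}$ and
polynomial working space, provided that the table is available when
$\theta\ge1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:reduce} and let $K$ be the union of the sets $K_t$, so
that $|K|\le g|C|$. We will use that $\lambda^s\le 3^ss!\,n$ for every integer
$s\ge1$, which follows from $\lambda\le3\ln n$ and $(\ln n)^s\le s!\,n$. In
particular,
\begin{equation}\label{eq:log}
\bigl((d+1)^{O(d)}\lambda\bigr)^{k^2}\le(d+1)^{O(d^3)}n. \tag{$*$}
\end{equation}

Suppose first that $\theta=0$. Then $\mu<2a\lambda$, and so
$|C|\le(d+1)^{O(d)}\lambda$. Two vertices $x$ of a list with the same set
$N[x]\cap K$ are interchangeable, and we keep only one. For $x\notin C\cup K$
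this set consists of at most $d$ vertices of $C$. So each list keeps at most
$(g+1)|C|+(|C|+1)^d$ vertices, and by \eqref{eq:log} we can try all tuples.

Suppose now that $\theta\ge1$. Give each $x\in C$ the weight $1+|N[x]\cap K|$.
Since $G[C\cup K]$ has at most $d(g+1)|C|$ edges, the total weight is at most
$2|C|+2d(g+1)|C|\le 6dg|C|$. We partition $C$ as follows. Each vertex of weight
more than $\theta$ forms a part. The others are packed greedily, a part being
closed as soon as its weight exceeds $\theta$. Every part is thus a single
vertex or has weight at most $2\theta$, and in both cases it has at most
$2\theta$ vertices. Since $\theta\ge\mu/(4a\lambda)$, the number of parts is
\[
\rho\le 6dg|C|/\theta+1\le(d+1)^{O(d)}\lambda .
\]

Next we write each list as a union of \emph{pieces}. A list with at most one
vertex is its own piece. Any other list $L_j$ still contains all vertices of
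type $\tau_j$ outside $C$. Its pieces are its intersections with the parts, and
the sets $\Lambda(i,\tau_j,Y)$ where $Y$ is a union of at most $d$ parts. By
Lemma \ref{lem:core} their union is $L_j$. A list has at most $(\rho+1)^{k}$
pieces. So there are at most $(\rho+1)^{k^2}$ ways of replacing every list by
one of its pieces, and there is a selection if and only if there is one for
some such choice. By \eqref{eq:log} it remains to decide each choice in
polynomial time.

If a chosen piece is empty, the answer is no. Whenever the $j$-th piece is a
single vertex $x$, remove $N[x]$ from all sets $K_t$ with $\ell(t)\ge j$. This
gives an equivalent instance, and the answer is no if some $K_t$ becomes empty.
Now drop every constraint such that no vertex of $K_t$ is dominated by a vertex
of a piece of size at least two. Such a constraint holds for all tuples.

Let us count the constraints that a piece of size at least two can keep. If the
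piece is contained in a part, it dominates at most $2\theta$ vertices of $K$,
and so it keeps at most $2\theta$ constraints. Otherwise it is
$\Lambda(i,\tau_j,Y)$. Suppose that one of its vertices $x$ dominates
$u\in K_t$. If $u\ne x$, then $u\in N(x)\subseteq Y$. If $u=x$, then $x\in N[t]$
and $x\ne t$, so $t\in N(x)\subseteq Y$. In both cases $\{t\}\cup K_t$ meets
$Y$. These sets are disjoint, so the piece keeps at most $|Y|\le2d\theta$
constraints. The instance is therefore small, and we read its answer in the
table.
\end{proof}

\section{Making the Last Layer Hard}\label{sec:hard}

We now build the instances for the lower bound. Fix integers $k\ge1$ and
$h\ge2$. Let $\varphi$ be a CNF formula of fixed clause width with
$\nu=\alpha+k\beta$ variables, and so with $\nu^{O(1)}$ distinct clauses. In
this section the hidden constants may depend on $k$, $h$ and the clause width.

Let $q$ be the least power of two that is at least $\nu$, $3^h$ and the number
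of clauses. We identify the clauses with distinct elements of the field
$\mathbb F_q$. Split the first $\alpha$ variables into $\kappa$ blocks of
$h\log_2q$ variables, filling the last block with unused variables. Then
\[
q^{h\kappa}\le 2^\alpha q^h\qquad\textrm{and}\qquad q^\kappa\le2^{\alpha/h}q .
\]
Let $U_j$ be the set of the $q^h$ assignments of the $j$-th block. Following
\cite{KKW26}, we label the elements $u$ of each $U_j$ bijectively by the
polynomials $f_u$ of degree less than $h$ over $\mathbb F_q$. Split the other
variables into $k$ groups of $\beta$ variables, and let $W_j$ be the set of
assignments of the $j$-th group. The vertex set $V_0$ is the disjoint union of
all $U_j$ and $W_j$. A vertex \emph{satisfies} a clause if it makes one of its
literals true. An independent set will encode an assignment by the vertex it
\emph{contains} in each $U_j$ and the vertex it \emph{omits} in each $W_j$.

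A \emph{pair} is a set of two vertices of the same $U_j$. We order $V_0$ so
that $U_1<U_2<\cdots$, and we order the pairs by their smaller vertex and then
by their larger one. A pair $\{u,v\}$ \emph{agrees} on the clause $c$ if
$f_u(c)=f_v(c)$. It agrees on at most $h-1$ clauses.

\begin{definition}[Obstacle]
The \emph{short obstacles} of a clause $c$ are the sets $\{u\}$ where
$u\in U_1\cup\cdots\cup U_\kappa$ satisfies $c$, and the pairs that do not
agree on $c$. Its \emph{long obstacles} are the $k$ sets
\[
Z_{c,j}:=\{w\in W_j\mid w\textrm{ does not satisfy }c\}.
\]
A set $I\subseteq V_0$ is \emph{$c$-free} if it contains no obstacle of $c$. It
is \emph{blocked} if it is $c$-free for no clause $c$.
\end{definition}

List the $m_c$ short obstacles of $c$, first the singletons and then the pairs
in their order. For $a\le m_c$ let the family $\cO(c,a)$ consist of the $a$-th
short obstacle alone, and let $\cO(c,m_c+1)$ consist of the $k$ long obstacles.
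Let $\pi$ be a pair and let $c_1,\ldots,c_s$ be the clauses on which it agrees,
in a fixed order. For each vector $\mathbf a=(a_1,\ldots,a_s)$ with
$1\le a_j\le m_{c_j}+1$ we create the layer
\[
B(\pi,\mathbf a):=\{\pi\cup O_1\cup\cdots\cup O_s\mid
O_j\in\cO(c_j,a_j)\textrm{ for all }j\}.
\]
For $s=0$ this is the single layer $\{\pi\}$. These layers are sorted by $\pi$,
and then lexicographically by $\mathbf a$. After them comes the last layer
$\{W_1,\ldots,W_k\}$. Let $\cH_0$ be the resulting hypergraph. A hyper-edge may
occur in several layers, which does not affect Lemma \ref{lem:chain}. There are
$p=\nu^{O(1)}$ layers, and the width is at most $k^{h-1}$.

\begin{lemma}\label{lem:free}
Every $c$-free set is independent in $\cH_0$, and there are at most
$q^\kappa2^{k\beta}$ maximal $c$-free sets. A blocked set that contains a pair
$\pi$ contains a hyper-edge of some layer $B(\pi,\mathbf a)$.
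\end{lemma}

\begin{proof}
Every hyper-edge contains an obstacle of $c$. For $W_j$ it is $Z_{c,j}$. For a
member of $B(\pi,\mathbf a)$ it is $\pi$ if $\pi$ does not agree on $c$, and one
of the $O_j$ otherwise. A maximal $c$-free set takes in each $U_j$ all vertices
that do not satisfy $c$ and have a given value $f_u(c)$, and it omits exactly
one vertex of each $W_j$. This gives the bound. Finally, a blocked set contains
an obstacle of each of $c_1,\ldots,c_s$.
\end{proof}

\begin{lemma}\label{lem:sat}
The formula $\varphi$ is satisfiable if and only if $\cH_0$ has a blocked
maximal independent set.
\end{lemma}

\begin{proof}
Let the vertices $u_j\in U_j$ and $w_j\in W_j$ form a satisfying assignment.
The set $\{u_1,\ldots,u_\kappa\}\cup\bigcup_j(W_j\setminus\{w_j\})$ contains no
pair and no $W_j$, so it is independent. It contains the obstacle $\{u_j\}$ of
$c$ if $u_j$ satisfies $c$, and the obstacle $Z_{c,j}$ if $w_j$ does. Hence it
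is blocked, and so is any maximal independent set containing it.

Conversely, let $I$ be blocked and independent. By Lemma \ref{lem:free} it
contains no pair. Choose $u_j\in U_j$ with $I\cap U_j\subseteq\{u_j\}$, and
choose $w_j\in W_j\setminus I$. Each clause $c$ has an obstacle in $I$. Either
it is some $\{u_j\}$, and $u_j$ satisfies $c$, or it is some $Z_{c,j}$, and
then $w_j\notin Z_{c,j}$ satisfies $c$.
\end{proof}

The main point is that the levels at the ends of the layers can be kept far
below $2^\nu$. We need three facts on families of sets that are closed under
taking subsets. The number of maximal members of a union of such families is at
most the sum of their numbers of maximal members. For an intersection it is at
most the product, since each maximal member is an intersection of maximal
members. The third fact is the following.

\begin{lemma}\label{lem:colors}
Let a linearly ordered finite set $U$ be colored with $\chi$ colors, and forbid
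an initial segment of its two-colored $2$-subsets in lexicographic order. There
are at most $\chi+2$ maximal subsets of $U$ that contain no forbidden set.
\end{lemma}

\begin{proof}
We may assume that some set is forbidden. Let $u$ be the smaller element of the
last one, and let $S\ne\emptyset$ contain no forbidden set. If $\min S<u$, then
$S$ lies in the color class of $\min S$. If $\min S=u$, then $S$ lies in
$\{u\}\cup\{v>u\mid\{u,v\}\textrm{ is not forbidden}\}$. If $\min S>u$, then
$S$ lies in $\{v\mid v>u\}$. None of these $\chi+2$ sets contains a forbidden
set.
\end{proof}

\begin{lemma}\label{lem:levels}
For all $i<p$ we have
$|tr(\cE_i)|\le(2^\alpha+2^{\alpha/h+k\beta})\,\nu^{O(1)}$. If $\varphi$ is
unsatisfiable, the same holds for $i=p$.
\end{lemma}

\begin{proof}
We count the maximal independent sets of $\cE_i$. By Lemma \ref{lem:free}, the
sets that are not blocked are all independent, and they have at most
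$q\cdot q^\kappa2^{k\beta}\le2^{\alpha/h+k\beta}q^2$ maximal members. Together
with Lemma \ref{lem:sat} this proves the claim for $i=p$. The case $i=0$ is
trivial.

Let then the $i$-th layer be $B(\pi,\mathbf a)$, where $\pi$ agrees on
$c_1,\ldots,c_s$. For a blocked set $I$, let $b_j$ be the least index such that
$I$ contains a member of $\cO(c_j,b_j)$, and let $\mathbf b:=(b_1,\ldots,b_s)$.
If $\pi\subseteq I$, the first layer of $\pi$ with a hyper-edge inside $I$ is
$B(\pi,\mathbf b)$. By Lemma \ref{lem:free}, the blocked set $I$ is thus
independent for $\cE_i$ if and only if it contains no pair before $\pi$, and
either $\pi\not\subseteq I$ or $\mathbf b$ is lexicographically larger than
$\mathbf a$.

Let $\cA_0$ be the family of the sets that contain no pair up to and including
$\pi$. For each $j\le s$ with $a_j\le m_{c_j}$, let $\cA_j$ be the family of the
sets that contain
\begin{itemize}
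\item no pair before $\pi$,
\item none of the first $a_l-1$ short obstacles of $c_l$, for each $l<j$, and
\item none of the first $a_j$ short obstacles of $c_j$.
\end{itemize}
All members of these families are independent for $\cE_i$. This is clear for
$\cA_0$ and for the sets that are not blocked, and a blocked member of $\cA_j$
has $b_l\ge a_l$ for $l<j$ and $b_j>a_j$. Conversely, let $I$ be blocked and
independent. If $\pi\not\subseteq I$, then $I\in\cA_0$. Otherwise let $j$ be the
first index with $b_j\ne a_j$. Then $a_j<b_j\le m_{c_j}+1$ and $I\in\cA_j$. So
it remains to count the maximal members of each of these at most $h$ families.

The definition of such a family involves no long obstacle. It puts no condition
on $W_1,\ldots,W_k$, and it puts separate conditions on $U_1,\ldots,U_\kappa$.
The number of its maximal members is therefore a product over these $\kappa$
sets. In a set $U_l$ before the one containing $\pi$, all pairs are forbidden,
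so there are at most $q^h$ maximal choices. In a set $U_l$ after it, only the
conditions of at most $h-1$ clauses apply. By Lemma \ref{lem:colors} with the
coloring $u\mapsto f_u(c)$, the condition of one clause $c$ leaves at most
$q+2$ maximal choices, since forbidding singletons does not increase their
number. This gives at most $(q+2)^{h-1}\le(3q)^{h-1}\le q^h$ choices. In the
set containing $\pi$ we get one more factor $q^h+2$, by Lemma \ref{lem:colors}
with all colors distinct. The product is at most
$(q^h+2)q^{h\kappa}\le2^\alpha\nu^{O(1)}$.
\end{proof}

\begin{proposition}\label{prop:reduction}
One can construct in time $2^\beta\nu^{O(1)}$ a hypergraph $\cH$ of weak
degeneracy at most $k^{h-1}$, with at most $2^\beta\nu^{O(1)}$ vertices and
$\nu^{O(1)}$ hyper-edges, such that:
\begin{enumerate}
\item if $\varphi$ is unsatisfiable, then
$|tr(\cH)|\le(2^\alpha+2^{\alpha/h+k\beta})\,\nu^{O(1)}$;
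\item $\varphi$ is satisfiable if and only if some member of $tr(\cH)$ passes a
certain test, which takes time $\nu^{O(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:chain} to $\cH_0$. Lemma \ref{lem:levels} gives (1). For
(2) we test whether $T\subseteq V_0$ and $V_0\setminus T$ is blocked, which is
correct by Lemma \ref{lem:sat}. The set $T$ has $\nu^{O(1)}$ vertices, there
are $\nu^{O(1)}$ short obstacles, and $Z_{c,j}$ is disjoint from $T$ if and
only if all vertices of $T\cap W_j$ satisfy $c$. So the test takes time
$\nu^{O(1)}$.
\end{proof}

\section{Summary}\label{sec:summary}

The previous sections provide the following ingredients.
\begin{itemize}
\item Hypergraphs of small weak degeneracy can encode a formula while having,
if it is unsatisfiable, far fewer minimal transversals than it has assignments
(Proposition \ref{prop:reduction}).
\item In a pivoted layering, listing reduces to deciding relevant instances of
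\sel (Proposition \ref{prop:decide}).
\item These instances can be decided quickly with a table in degenerate graphs
(Proposition \ref{prop:graph}), and without one when the strong degeneracy and
the degree are small (Proposition \ref{prop:degree}).
\end{itemize}
We now answer the three questions in order. The first theorem shows that both
bounds of Proposition \ref{prop:brute} are optimal.

\begin{theorem}\label{thm:lower}
Assume SETH, let $\varepsilon>0$ and $\gamma$ be constants, and write
$\sigma:=|tr(\cH)|$.
\begin{enumerate}
\item For no fixed $d\ge1$ can \transhyp be solved, on hypergraphs of weak
degeneracy at most $d$, in total time
$O\bigl((n^\gamma+\sigma n^{d-\varepsilon})\,m^\gamma\bigr)$.
\item For no function $f$ can \transhyp be solved in total time
$f(d)\size{\cH}^\gamma\sigma^{2-\varepsilon}$, where $d$ is the weak
degeneracy.
\end{enumerate}
In particular, no algorithm has delay $f(d)\cdot n^{O(1)}$, whatever space it
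uses.
\end{theorem}

\begin{proof}
Suppose that such an algorithm exists. Given $\varphi$, we run it on the
hypergraph of Proposition \ref{prop:reduction} and test each output. We stop it
if it exceeds the time bound that holds when $\varphi$ is unsatisfiable. Then
$\varphi$ is satisfiable if and only if we stop the algorithm or some output
passes the test. We may assume that $\varepsilon<1$ and that $\gamma$ is a
positive integer. The divisibility conditions on $\nu$ below are met by adding
a constant number of unused variables.

For (1) we may also assume $\gamma\ge2d$. Take $h=2$, $k=d$ and
$\alpha=\gamma\beta$, so that $\nu=(\gamma+d)\beta$. The weak degeneracy is at
most $d$. Since $\alpha/2+d\beta\le\alpha$, an unsatisfiable formula gives
$\sigma\le2^{\gamma\beta}\nu^{O(1)}$. The whole procedure takes time
\[
2^{(\gamma+d-\varepsilon)\beta}\nu^{O(1)}
=2^{(1-\varepsilon/(\gamma+d))\nu}\nu^{O(1)}.
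\]

For (2) take $h\ge8/\varepsilon$, $k\ge4\gamma/\varepsilon$ and
$\alpha=k\beta=\nu/2$. The weak degeneracy is bounded by the constant
$k^{h-1}$, we have $\size{\cH}\le2^{\nu/(2k)}\nu^{O(1)}$, and an unsatisfiable
formula gives $\sigma\le2^{(1+1/h)\nu/2}\nu^{O(1)}$. Since
\[
\frac\gamma k+(2-\varepsilon)\Bigl(1+\frac1h\Bigr)\le2-\frac\varepsilon2,
\]
the procedure takes time $2^{(1-\varepsilon/4)\nu}\nu^{O(1)}$.

In both cases the saving in the exponent does not depend on the clause width,
which contradicts SETH.
\end{proof}

\begin{theorem}\label{thm:graph}
The minimal dominating sets of a $d$-degenerate graph on $n$ vertices can be
listed with delay $(d+1)^{O(d^3)}n^{O(1)}$. The space is
$\sqrt\sigma\cdot n^{O(1)}$, where $\sigma$ is their number.
\end{theorem}

\begin{proof}
A graph without edges has a single solution. Otherwise we use the notation of
Section \ref{ssec:graphs}. If $\theta=0$, Propositions \ref{prop:decide} and
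\ref{prop:graph} give the result. If $\theta\ge1$, they give it once the table
is built, and we must fill the time that this takes. We do so by interleaving
easy solutions with the computation, a device that goes back at least to
\cite{Goldberg93}.

A word $\omega\in\{0,1\}^\mu$ chooses one end of each edge of the induced
matching. The chosen vertices are pairwise non-adjacent, and we extend them
greedily to a maximal independent set $D_\omega$ of $G$. The $2^\mu$ sets
$D_\omega$ are distinct minimal dominating sets, which we call \emph{easy}. One
can test in polynomial time whether a set is easy, since its intersection with
the matching determines $\omega$.

We first build the table. By Lemma \ref{lem:table} this can be divided into
$2^{\mu-1}$ periods of polynomial length. After each period we output a new set
$D_\omega$ with $\omega_1=0$. We then run the algorithm of Proposition
\ref{prop:decide}. We output the solutions that are not easy and suppress the
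easy ones. At every second suppression we output a new set $D_\omega$ with
$\omega_1=1$. There are exactly $2^\mu$ suppressions, so every solution is
output exactly once. The delay is at most doubled, up to a polynomial term.
Finally, the table takes space $2^{\mu/2}n^{O(1)}$, and $2^\mu\le\sigma$.
\end{proof}

\begin{theorem}\label{thm:degree}
The minimal transversals of a hypergraph with $n$ vertices, strong degeneracy
$d$ and maximum degree at most $\Delta$, where $\Delta\ge2$, can be listed with
delay $\Delta^{O(d^2)}n^{O(1)}$ and polynomial space. In particular \transhyp
has FPT delay when parameterized by the maximum degree.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:layering} with Propositions \ref{prop:decide} and
\ref{prop:degree}, and use $d\le\Delta$ and $\size{\cH}\le(\Delta+1)n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under SETH, a delay $n^dm^{O(1)}$ is the best possible for hypergraphs of weak
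degeneracy $d$. The reason is that these hypergraphs simulate every run of
Berge's algorithm that inserts $d$ hyper-edges at a time. The parameter can
nevertheless be removed from the exponent of $n$ for closed neighborhoods of
graphs, and Theorem \ref{thm:graph} gives a polynomial delay up to degeneracy
$O((\log n/\log\log n)^{1/3})$. The two notions of degeneracy also behave
differently. Since $\Delta\le m$, Theorem \ref{thm:lower} shows that under SETH
the strong degeneracy cannot be replaced by the weak one in Theorem
\ref{thm:degree}.

We leave two questions open. The algorithm of Theorem \ref{thm:graph} may use
exponential space, and we do not know whether its table can be avoided. We also
do not know whether \transhyp has FPT delay when parameterized by the strong
degeneracy alone.

\begin{thebibliography}{99}

\bibitem{ADKF70}
V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod and I.~A. Farad\v{z}ev.
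On economical construction of the transitive closure of a directed graph.
\emph{Soviet Mathematics Doklady}, 11:1209--1210, 1970.

\bibitem{BDM24}
V.~Bartier, O.~Defrain and F.~Mc~Inerney.
Hypergraph dualization with FPT-delay parameterized by the degeneracy and
dimension. arXiv:2305.06974, version of April 2024.

\bibitem{Berge89}
C.~Berge. \emph{Hypergraphs: Combinatorics of Finite Sets}. North-Holland, 1989.

\bibitem{BDHPR20}
M.~Bonamy, O.~Defrain, M.~Heinrich, M.~Pilipczuk and J.-F. Raymond.
Enumerating minimal dominating sets in $K_t$-free graphs and variants.
\emph{ACM Transactions on Algorithms}, 16(3):39, 2020.

\bibitem{CKMU19}
A.~Conte, M.~M. Kant\'e, A.~Marino and T.~Uno.
Maximal irredundant set enumeration in bounded-degeneracy and bounded-degree
hypergraphs. In \emph{IWOCA}, 2019.

\bibitem{EGM03}
T.~Eiter, G.~Gottlob and K.~Makino.
New results on monotone dualization and generating hypergraph transversals.
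\emph{SIAM Journal on Computing}, 32(2):514--537, 2003. Preliminary version in
\emph{STOC}, 2002.

\bibitem{FPST19}
G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk.
Progressive algorithms for domination and independence. In \emph{STACS}, 2019.

\bibitem{FK96}
M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{Journal of Algorithms}, 21(3):618--628, 1996.

\bibitem{Goldberg93}
L.~A. Goldberg. \emph{Efficient Algorithms for Listing Combinatorial
Structures}. Cambridge University Press, 1993.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT.
\emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem{KLMN14}
M.~M. Kant\'e, V.~Limouzy, A.~Mary and L.~Nourine.
On the enumeration of minimal dominating sets and related notions.
\emph{SIAM Journal on Discrete Mathematics}, 28(4):1916--1929, 2014.

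\bibitem{KLMNU14}
M.~M. Kant\'e, V.~Limouzy, A.~Mary, L.~Nourine and T.~Uno.
Polynomial delay algorithm for listing minimal edge dominating sets in graphs.
arXiv:1404.3501, 2014.

\bibitem{KS05}
D.~J. Kavvadias and E.~C. Stavropoulos.
An efficient algorithm for the transversal hypergraph generation.
\emph{Journal of Graph Algorithms and Applications}, 9(2):239--264, 2005.

\bibitem{KM25}
B.~Kenig and D.~S. Mizrahi.
Enumeration of minimal hitting sets parameterized by treewidth.
In \emph{ICDT}, 2025.

\bibitem{KKW26}
Y.~Kobayashi, K.~Kurita and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem{Mary26}
A.~Mary. Lower bounds for minimal-transversal enumeration of bounded-dimension
hypergraphs and the maximum minimal hitting set problem.
arXiv:2610.28012, 2026.

\bibitem{MU14}
K.~Murakami and T.~Uno.
Efficient algorithms for dualizing large-scale hypergraphs.
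\emph{Discrete Applied Mathematics}, 170:83--94, 2014.

\bibitem{PRS12}
G.~Philip, V.~Raman and S.~Sikdar.
Polynomial kernels for dominating set in graphs of bounded degeneracy and
beyond. \emph{ACM Transactions on Algorithms}, 9(1):11, 2012.

\end{thebibliography}

\end{document}
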